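\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{corollary*}{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\bk}{\overline k}
\newcommand{\dG}{\check G}
\newcommand{\dT}{\check T}
\newcommand{\dH}{\check H}
\newcommand{\dS}{\check S}
\newcommand{\dg}{\check{\mathfrak g}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Bun}{Bun}
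\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\Hecke}{Hecke}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\HL}{HL}

\begin{document}
\title[Kloosterman sheaves for covering groups]{Kloosterman sheaves for covering groups and the Shimura correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heinloth, Ng\^o and Yun attached to a simple group $G$ a local system on $\Gm$, the Hecke eigenvalue of a rigid automorphic sheaf. We construct the corresponding local system for the metaplectic cover of $G$ of any degree, in characteristic larger than the Coxeter number, and determine its local monodromy.

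We then prove that it is isomorphic to a Kloosterman sheaf of a linear group. This gives the Shimura lift of a wildly ramified automorphic form for covers of every degree and every type, up to the center of the dual group. For $E_8$, $F_4$ and $G_2$ that center is trivial. The isomorphism also gives identities between exponential sums over Schubert varieties of different dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Review of Kloosterman sheaves and of the Shimura correspondence}
Let $G$ be a split, almost simple, simply connected group over a finite field $k$ of characteristic $p$, with dual group $\dG$. Gross \cite{Gross} found a cuspidal representation $\pi(\phi)$ of $G$ over $k(t)$ which is Steinberg at $0$, simple supercuspidal at $\infty$ and unramified elsewhere. It depends on an affine generic character $\phi$.

Heinloth, Ng\^o and Yun \cite{HNY} constructed its Langlands parameter, a $\dG$-local system $\Kl_{\dG}(\phi)$ on $\Gm$. For $V\in\Rep(\dG)$, the trace of Frobenius at $x\in k^\times$ is an exponential sum
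\[
\sum_{g\in\Gr^\circ(k)}t_V(g)\,\psi(f_\phi(x,g)).
\]
Here $\Gr^\circ$ is an open part of the affine Grassmannian, and $t_V$ is the trace function of the Satake sheaf of $V$. They computed the monodromy of $\Kl_{\dG}(\phi)$ and conjectured that its local monodromy determines it. Xu and Yi \cite{XY} have proved this for $p$ prime to the order of the Weyl group.

If $n$ divides $\#k^\times$, the adelic points of $G$ have an $n$-fold metaplectic cover, and this cover has its own dual group \cite{FL}. One expects a genuine cusp form on the cover to have the same Satake parameters as an automorphic form on a linear group. Such a lift was discovered by Shimura \cite{Sh} for forms of half-integral weight. Global correspondences were later obtained by Flicker and Kazhdan \cite{Fl,FK} for covers of general linear groups, and by Gan and Ichino \cite{GI} for the double cover of the symplectic group. Savin \cite{Sa} gave a local correspondence at Iwahori level. Over function fields, V.~Lafforgue \cite[\S14]{VL} attaches parameters to genuine cusp forms, but his construction does not compute them.

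\subsection{Goal of the paper}
We find the Shimura lift of the genuine analogue of $\pi(\phi)$. Throughout, $p$ is larger than the Coxeter number $h$ of $G$.

Let $\eps$ be a character of $k^\times$ of order $n$, and let $\dG_n$ be the adjoint form of the dual group of the $n$-fold cover. Put $m=1$ if $G$ is simply laced, $m=2$ in types $B$, $C$, $F_4$, and $m=3$ in type $G_2$. If $n$ is prime to $m$, then $\dG_n=\dG$. Otherwise $\dG_n$ has the same Dynkin type as $G$.

We construct a $\dG_n$-local system $\Kl^\eps_G(\phi)$ on $\Gm$ as the eigenvalue of a genuine automorphic sheaf. The main result (Theorem \ref{th:Shimura}) is an isomorphism over $k$
\[
\Kl^\eps_G(\phi)\cong\Kl_{\dG_n}(\phi')
\]
for a suitable $\phi'$. When $n$ is prime to $m$, one can take $\phi'=n\phi$.

Let $t^\eps_V$ be the trace function of the twisted Satake sheaf of $V$, in the trivialization of \S\ref{ss:wildformula}. Taking Frobenius traces gives the following.

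\begin{corollary*}
Suppose that $n$ is prime to $m$. For all $V\in\Rep(\dG)$ and $x\in k^\times$,
\[
\sum_{g\in\Gr^\circ(k)}t^\eps_V(g)\,\psi(f_\phi(x,g))
=\sum_{g\in\Gr^\circ(k)}t_V(g)\,\psi(nf_\phi(x,g)).
\]
\end{corollary*}

If $V$ has highest weight $\mu$, the sum on the right is supported on the Schubert variety of $\mu$. The sum on the left is supported on that of $n\mu$, whose dimension is $n$ times as large. In this respect the identity resembles the Hasse--Davenport product formula.

The purity, global monodromy and equidistribution theorems of \cite{HNY} pass to covers through the isomorphism. For example, on every cover of $E_8$ the genuine form has tempered Satake parameters, and they follow the Sato--Tate law of the compact group $E_8$.

\subsection{Method of proof}
The automorphic sheaf and its cleanness are taken from \cite{HNY}. Their calculation of the Swan conductor uses the geometry of the smallest Schubert varieties. It cannot be repeated for a cover, where even the adjoint representation corresponds to a Schubert variety whose dimension grows with $n$.

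We compare wild ramification instead. A Kummer twist does not change the virtual character of wild inertia on cohomology. Hence the wild monodromy of an eigenvalue depends only on the Euler characteristics of the stalks of the Satake sheaf. These are weight multiplicities, so the wild monodromy for the cover comes from that for $G$ through an isogeny of dual tori.

At $0$ we use hyperbolic localization. Once both local monodromies are known, the theorem of Xu and Yi identifies the local system.

\subsection{Scope and open problems}
The result falls short of a general Shimura correspondence, and it is narrower in scope than \cite{HNY}, on which it rests. The last step uses rigidity, so the method does not lift arbitrary genuine cusp forms. We do not treat $p\leq h$, or a multiplicative character at $0$. When the dual group of the cover has a center, we describe only the image of the parameter in the adjoint group.

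\subsection{Organization of the paper}
The twisted Satake equivalence is recalled in \S\ref{s:cover}, and the results are stated in \S\ref{s:main}. In \S\ref{s:E} we construct the local systems and study the point $0$. Their wild ramification is computed in \S\ref{s:wild}. The first two theorems are proved in \S\ref{s:mono}, and the Shimura correspondence in \S\ref{s:shimura}.

\section{Covers and their dual groups}\label{s:cover}

\subsection{Notation}
Fix a prime $\ell\neq p$ and a nontrivial character $\psi$ of $\mathbb F_p$, extended to $k$ by the trace. We write $\AS_\psi$ and $\Kum_\eps$ for the Artin--Schreier and Kummer sheaves. Unless a Weil structure is mentioned, sheaves are taken over $\bk$.

Let $T\subset G$ be a split maximal torus, of rank $r$ and with Weyl group $W$, and put $Y=X_*(T)=X^*(\dT)$. Let $Q$ be the $W$-invariant quadratic form on $Y$ with value $1$ on short coroots. Its bilinear form $B$ satisfies
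\[
B(\alpha^\vee,y)=Q(\alpha^\vee)\langle\alpha,y\rangle .
\]
Since $p>h$, the prime $p$ divides neither $\#W$ nor the dual Coxeter number $\check h$.

\subsection{Genuine sheaves}
Let $\cN$ be a line bundle on a stack $Z$. We write $D_\cN(Z)$ for the category of constructible complexes on the $\Gm$-torsor of $\cN$ which are equivariant against $\Kum_\eps$. We call these \emph{genuine} complexes on $Z$.

A trivialization $s$ of $\cN$ identifies $D_\cN(Z)$ with the ordinary category. Replacing $s$ by $as$ tensors this identification with $a^*\Kum_\eps$. So local notions, such as perversity and vanishing of stalks, make sense for genuine complexes. There is a tensor product $D_\cN\times D_{\cN'}\to D_{\cN\otimes\cN'}$.

\subsection{The dual group}
For a root $\alpha$, put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. Consider the lattices
\[
Y_n=\sum_\alpha\ZZ\, n_\alpha\alpha^\vee\ \subset\ \Lambda_n=\{y\in Y\mid B(y,Y)\subset n\ZZ\}.
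\]
The form $Q$ is divisible by $n$ on $Y_n$, because this holds for $Q$ and $B$ on the generators.

The dual group of the cover has character lattice $\Lambda_n$ and roots $n_\alpha\alpha^\vee$. Its adjoint quotient $\dG_n$ has character lattice $Y_n$, Weyl group $W$ and Coxeter number $h$. We write $G_n$ for the split simply connected group over $k$ dual to $\dG_n$. If $n$ is prime to $m$, then $Y_n=nY$, and multiplication by $n$ identifies $\dG$ with $\dG_n$.

\subsection{The twisted Satake equivalence}
Let $\Gr=G((\tau))/G[[\tau]]$, with $G[[\tau]]$-orbits $\Gr_\lambda$ and semi-infinite orbits $S_\nu$. Let $\cM$ be either generator of its Picard group. It is equivariant under $G[[\tau]]\rtimes\Aut(\bk[[\tau]])$, with trivial action on the fiber at the base point.

On the fiber at $\tau^\mu$, the torus $T$ acts by $\pm B(\mu,\cdot)$, and the dilations of $\tau$ act with weight $\pm Q(\mu)$. Indeed $\cM^{\pm2\check h}$ is the determinant line bundle of the adjoint representation, and $\sum_\alpha\langle\alpha,\mu\rangle\langle\alpha,y\rangle=2\check hB(\mu,y)$.

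We use the following results of Finkelberg and Lysenko \cite{FL}, valid for $p\nmid2\check hn$.
\begin{itemize}
\item Under convolution and fusion, the $G[[\tau]]$-equivariant perverse sheaves in $D_\cM(\Gr)$ form a tensor category. It is equivalent to the category of representations of the dual group of the cover. We write $V\mapsto\IC^\eps_V$ for the equivalence.
\item If $V$ is irreducible of highest weight $\mu$, then $\IC_V^\eps$ is the intermediate extension of a genuine rank one local system on $\Gr_\mu$.
\item The weight spaces are given by $R\Gamma_c(S_\nu,\IC^\eps_V)\cong V(\nu)[-\langle2\rho,\nu\rangle]$.
\end{itemize}
All the integers $\langle2\rho,\nu\rangle$ are even, as $G$ is simply connected. From now on we use only representations of $\dG_n$.

\begin{lemma}\label{l:Sat}
Let $V\in\Rep(\dG_n)$.
\begin{enumerate}
\item $\IC^\eps_V$ is equivariant under $\Aut(\bk[[\tau]])$.
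\item The cohomology sheaves of $\IC^\eps_V$ vanish on $\Gr_\lambda$ unless $\lambda\in\Lambda_n$. For $\lambda\in\Lambda_n$ they are sums of copies of one genuine rank one local system $\cE_\lambda$, whose $n$-th power is constant.
\item The stalk of $\IC^\eps_V$ at $\tau^\lambda$ has Euler characteristic $\dim V(\lambda)$.
\item There is a unique system of Weil structures on the $\IC_V^\eps$ which is functorial in $V$ and compatible with tensor products.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $\tau^\lambda$ is connected, both in $G[[\tau]]$ and in $G[[\tau]]\rtimes\Aut(\bk[[\tau]])$. So a nonzero genuine equivariant local system exists on $\Gr_\lambda$ exactly when the character of the stabilizer on $\cM$ is divisible by $n$. It is then a sum of copies of a unique one of rank one.

For the first group the condition is $\lambda\in\Lambda_n$. The $n$-th power of $\cE_\lambda$ is an ordinary equivariant local system on $\Gr_\lambda$, hence constant. This gives (2). For the second group we need in addition $n\mid Q(\lambda)$, which holds on $Y_n$. This gives (1).

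Trivialize $\cM$ on $S_\lambda$. The restriction of $\IC_V^\eps$ is then equivariant under the cocharacter $2n\rho^\vee$, whose only fixed point in $S_\lambda$ is $\tau^\lambda$. Therefore $\chi_c(S_\lambda,\IC_V^\eps)$ is the Euler characteristic of the stalk at that point, and (3) follows.

Frobenius pull-back is a tensor autoequivalence of $\Rep(\dG_n)$ which fixes every isomorphism class. It is therefore isomorphic to the identity. The tensor isomorphism is unique because $\dG_n$ has trivial center. This is (4).
\end{proof}

\section{The genuine eigensheaf---Statement of results}\label{s:main}

\subsection{The automorphic sheaf}
Let $I(1)$ be the pro-unipotent radical of the Iwahori subgroup at $\infty$, and let $I(2)$ be the next Moy--Prasad subgroup. The quotient $I(1)/I(2)$ is the product of the simple affine root groups. Fix a linear form $\phi$ on it, defined over $k$, which is \emph{generic}: it is nonzero on each factor.

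Let $\Bun$ be the stack $\Bun_{G(0,2)}$ of \cite{HNY}. It classifies $G$-bundles on $\PP^1$ with opposite Iwahori level at $0$ and level $I(2)$ at $\infty$. The orbit of the trivial bundle $\star$ is an affine open embedding $j:I(1)/I(2)\hookrightarrow\Bun$, the \emph{big cell} \cite[Cor.~1.3]{HNY}.

Let $\cL$ be the pull-back to $\Bun$ of the positive generator of the Picard group of $\Bun_G$ \cite{Fa}. Trace functions of objects of $D_\cL(\Bun)$ are genuine automorphic functions on the $n$-fold cover. The group $I(1)/I(2)$ acts on $\cL$, so the choice of a vector over $\star$ trivializes $\cL$ on the big cell. We set
\[
A=j_!\,\phi^*\AS_\psi[r+1]\in D_\cL(\Bun).
\]

\begin{lemma}\label{l:clean}
We have $A=j_*\phi^*\AS_\psi[r+1]$. For any variety $S$, the functor $E\mapsto A\boxtimes E$ is an equivalence from complexes on $S$ to genuine complexes on $\Bun\times S$ which are $I(1)/I(2)$-equivariant against $\phi^*\AS_\psi$.
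\end{lemma}

\begin{proof}
By the proof of \cite[Lemma 2.3]{HNY}, every point outside the big cell is stabilized by a copy of $\mathbb G_a$ on which $\phi^*\AS_\psi$ is nontrivial. This group has no characters, so it acts trivially on the fiber of $\cL$. Hence every equivariant genuine complex has zero stalk at such a point. This applies in particular to $j_*\phi^*\AS_\psi$. On the big cell the action is simply transitive, and the lemma follows.
\end{proof}

\subsection{Hecke operators}
Let $\Hecke$ classify two points of $\Bun$, a point $x\in\bA^1$, and an isomorphism of the two bundles with level structure away from $x$. It has projections
\[
\pr_1:\Hecke\to\Bun,\qquad\pr_2:\Hecke\to\Bun\times\bA^1.
\]
Over $\Gm$ the fibers of $\pr_2$ are affine Grassmannians. The line bundle $\pr_2^*\cL\otimes\pr_1^*\cL^{-1}$ is induced by a generator $\cM$ on these fibers, and we denote it by $\cM$ as well.

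By Lemma \ref{l:Sat}(1), $\IC_V^\eps$ defines an object of $D_\cM(\Hecke|_{\Gm})$ without any choice of coordinate. The Hecke operators are
\[
\Hk_V(K)=\pr_{2,!}(\pr_1^*K\otimes\IC^\eps_V)\in D_\cL(\Bun\times\Gm).
\]

\begin{theorem}\label{th:eigen}
The sheaf $A$ is a Hecke eigensheaf for $\Rep(\dG_n)$. Its eigenvalue $\Kl_G^\eps(\phi)$ is a $\dG_n$-local system on $\Gm$ with a Weil structure over $k$.
\end{theorem}

\subsection{Local monodromy and the Shimura lift}
Let $\cI_0,\cI_\infty$ be the inertia groups and $\cI_0^+,\cI_\infty^+$ their wild subgroups.

\begin{theorem}\label{th:local}
\begin{enumerate}
\item $\Kl_G^\eps(\phi)$ is tame at $0$, with regular unipotent monodromy.
\item Its adjoint local system has Swan conductor $r$ at $\infty$, and has no $\cI_\infty$-invariants.
\item It is cohomologically rigid: the middle extension of the adjoint local system to $\PP^1$ has no cohomology.
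\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:Shimura}
There is a generic linear form $\phi'$ for $G_n$, defined over $k$, such that
\[
\Kl_G^\eps(\phi)\cong\Kl_{\dG_n}(\phi')
\]
as $\dG_n$-local systems over $k$. If $n$ is prime to $m$, one can take $\phi'=n\phi$.
\end{theorem}

So the trace function of $A$ and the representation $\pi(\phi')$ of $G_n$ have the same Satake parameter in $\dG_n$ at every closed point of $\Gm$.

\subsection{Results on linear groups}
The proofs use three facts about $\Kl_{\dG}(\phi)$.

\smallskip\noindent
(K1) \cite[\S5.2]{HNY}. The coordinate $\tau=1-t/x$ identifies $\pr_2^{-1}(\star\times\Gm)$ with $\Gm\times\Gr$. The preimage of the big cell under $\pr_1$ becomes $\Gm\times\Gr^\circ$, and $\phi$ pulls back to a function
\[
f_\phi(x,g)=f_+(g)+xf_0(g).
\]
The term $f_+$ comes from the simple roots of $G$, and $f_0$ from the remaining affine root. If $\pi$ is the projection to $\Gm$, then
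\[
\Kl^V_{\dG}(\phi)=\pi_!(f_\phi^*\AS_\psi\otimes\IC_V).
\]

Write $[a]$ for the map $x\mapsto ax$. Multiplying the affine component of $\phi$ by $a$ replaces $\Kl^V_{\dG}(\phi)$ by its pull-back under $[a]$. Conjugation by $\rho^\vee(a)$ multiplies $f_+$ by $a$ and $f_0$ by $a^{1-h}$. Hence
\begin{equation}\label{scale}
\Kl^V_{\dG}(a\phi)\cong[a^h]^*\Kl^V_{\dG}(\phi).
\end{equation}

\smallskip\noindent
(K2) \cite[Theorems 1, 2 and Cor.~2.15]{HNY}, using \cite{GR}. The monodromy at $0$ is tame and regular unipotent. Up to conjugation, $\cI_\infty^+$ maps to $\dT$ and $\cI_\infty$ to its normalizer, and a generator of the tame quotient maps to a Coxeter element. The adjoint representation has Swan conductor $r$ at $\infty$, and its nonzero breaks are $1/h$.

\smallskip\noindent
(K3) \cite{XY}. For $p\nmid\#W$, the sheaf $\Kl_{\dG}(\phi)$ is physically rigid. That is, a $\dG$-local system on $\Gm$ with the same restrictions to $\cI_0$ and to $\cI_\infty$, up to conjugacy, is geometrically isomorphic to it. We apply this only to local systems with a Weil structure.

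\section{Construction of the local systems}\label{s:E}

The first two steps follow \cite[\S\S4.1--4.2]{HNY}. We use two facts from there (Remarks 4.1 and 4.2 of loc.\ cit.).
\begin{itemize}
\item For either projection, $\Hecke$ is smooth-locally a product of $\Bun$ with an ind-scheme $\GR$ over $\bA^1$. The product decomposition comes from trivializing a bundle on $\bA^1$, so $\cM$ and $\IC_V^\eps$ are pulled back from $\GR$.
\item If $j'$ is the inclusion of the preimage of the big cell under $\pr_1$, then $\pr_2\circ j'$ is affine.
\end{itemize}

\subsection{First step: perversity}
Put $K=\pr_1^*A\otimes\IC_V^\eps[1]$. By the product decomposition and Lemma \ref{l:clean}, $K$ is perverse and $j'_!j'^*K=K=j'_*j'^*K$. The map $\pr_2$ is proper on the support of $K$. Thus $\Hk_V(A)[1]$ is both the $!$-image and the $*$-image of a perverse sheaf under an affine map. By Artin's theorem it is perverse.

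\subsection{Second step: the eigenvalues}
Hecke operators commute with the action of $I(1)/I(2)$. Lemma \ref{l:clean} therefore gives
\[
\Hk_V(A)=A\boxtimes E_V,
\]
with $E_V[1]$ perverse on $\Gm$. Composition of Hecke operators makes $V\mapsto E_V$ a monoidal functor. So $E_V$ is a dualizable complex, and its cohomology sheaves are lisse. By perversity it is a local system in degree $0$. By Lemma \ref{l:Sat}(4) it carries a Weil structure.

We have not yet shown that the functor respects the commutativity constraints. This is done in \S\ref{s:mono}.

\subsection{Third step: the point $0$}
The argument is modeled on the study of central sheaves through semi-infinite orbits in \cite{AB}.

\begin{proposition}\label{p:zero}
If $\eta$ is a nontrivial Kummer sheaf of finite order on $\Gm$, then $(E_V\otimes\eta)^{\cI_0}=0$.
\end{proposition}

\begin{proof}
For any space over $\bA^1$, write $i$ and $u$ for the inclusions of the loci $x=0$ and $x\neq0$. Put $K=\IC_V^\eps\otimes\eta$ and $C=i^*u_*K$.

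It suffices to prove that $C=0$. Indeed, the product decomposition then gives $i^*u_*(\pr_1^*A\otimes K)=0$. Proper base change for $\pr_2$ gives $i^*u_*(E_V\otimes\eta)=0$, and $H^0$ of this complex is the space of invariants.

We may work on $\GR$, whose fiber at $0$ is the affine flag variety. Forgetting the level at $0$ and using the coordinate $t-x$ gives a map $\GR\to\bA^1\times\Gr$, which is an isomorphism over $\Gm$. The bundle $\cM$ is pulled back from $\Gr$, and over $\Gm$ so is $\IC_V^\eps$, by Lemma \ref{l:Sat}(1). The $T$-fixed points with $x\neq0$ form the sections $\sigma_\nu(x)=(t-x)^\nu$, for $\nu\in Y$. These extend to disjoint sections over $\bA^1$.

The affine root subgroups of the Iwahori group at $0$ act on $\GR$ over $\bA^1$, and $K$ is equivariant under each of them. Hence $C$ is constant along every Iwahori orbit. Suppose that $C\neq0$. Choose an orbit $O$ which is open in the support of $C$, and let $y$ be its $T$-fixed point.

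The closure of the support of $K$ is projective over $\bA^1$, with a $T$-equivariant ample line bundle. In it, choose a $T$-stable affine neighborhood $U$ of $y$ on which $\cM$ is trivialized by a $T$-eigensection $s$. Then $s^*K$ is equivariant for $\Gm$ acting through $2n\rho^\vee$.

Let $U^0$ be the fixed locus of this action. Let $e^\pm:U^\pm\to U$ be the attracting and repelling loci, with projections $q^\pm:U^\pm\to U^0$. Braden's theorem \cite{Br} gives an isomorphism of functors on equivariant complexes
\[
\HL:=q^+_!(e^+)^*\cong q^-_*(e^-)^!.
\]
The first expression commutes with $i^*$, and the second with $u_*$. Therefore
\begin{equation}\label{HL}
\HL(s^*C)=i^*u_*\HL(s^*K).
\end{equation}
We compare the stalks of the two sides at $y$.

The points of the support of $C$ attracted to $y$ lie in $O$, and they form an affine space. So the stalk of the left side is a shift of $C_y$, which is nonzero.

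If $y$ is isolated in $U^0$, the stalk of the right side is zero. Otherwise $U^0$ coincides near $y$ with a section $\sigma_\nu$. In the trivialization $s_0$ of $\sigma_\nu^*\cM$ coming from the point $\tau^\nu\in\Gr$, the hyperbolic localization of $\IC_V^\eps$ along $\sigma_\nu$ is the constant complex $R\Gamma_c(S_\nu,\IC_V^\eps)$. The ratio $s/s_0$ is a unit near $y$. So near $y$, the complex $\HL(s^*K)$ is the tensor product of $\eta$ with a complex that extends smoothly across $x=0$. Since $\eta$ is nontrivial, $i^*u_*$ kills it. This contradicts \eqref{HL}.
\end{proof}

\section{Wild ramification}\label{s:wild}

For a complex $K$ on $\Gm$ and $g\in\cI_0\cup\cI_\infty$, write $\Tr(g,K)$ for the alternating trace of $g$ on the geometric generic stalk.

\subsection{Removing a tame twist}
The next lemma is a version of a theorem of Deligne and Illusie \cite{Il}.

\begin{lemma}\label{l:DI}
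Let $Z$ be a variety over a finite extension of $k$, with maps $\pi:Z\to\Gm$ and $f:Z\to\bA^1$. Let $\cF$ be a rank one local system on $Z$ of finite order prime to $p$. Then for $g\in\cI_0^+\cup\cI_\infty^+$,
\[
\Tr(g,\pi_!(f^*\AS_\psi\otimes\cF))=\Tr(g,\pi_!f^*\AS_\psi).
\]
\end{lemma}

\begin{proof}
Regard $\psi$ and $\cF$ as characters with values in $\overline{\mathbb Q}^\times$. Then $\pi_!(f^*\AS_\psi\otimes\cF)$ has an $\ell'$-adic realization for every prime $\ell'\neq p$. By the trace formula these realizations have the same Frobenius traces.

By Deligne's theorem \cite[Th.~9.8]{D1}, compatible representations of the Weil group of a function field have the same character on every inertia group. We apply it to the irreducible constituents and their companions \cite{LL}. It shows that the left side, which we call $\theta(\cF)$, does not depend on $\ell'$.

Suppose that $\cF$ and $\cF'$ differ by a character whose order is a power of $\ell'$. They have the same reduction modulo a prime above $\ell'$. So the two virtual representations of the inertia group have the same reduction. Wild inertia acts through a finite $p$-group, on which the character equals the Brauer character of the reduction. Thus $\theta(\cF)=\theta(\cF')$.

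Removing the primary components of $\cF$ one at a time proves the lemma.
\end{proof}

\subsection{The character formula}\label{ss:wildformula}
Over $\Gm\times\Gr^\circ$ both bundles lie in the big cell, so $\cM$ has a canonical trivialization $s$. We write $t_V^\eps$ for the trace function of $s^*\IC_V^\eps$. Restricting $\Hk_V(A)$ to $\star\times\Gm$ gives
\begin{equation}\label{EV}
E_V=\pi_!(f_\phi^*\AS_\psi\otimes s^*\IC_V^\eps).
\end{equation}

The inclusion $Y_n\subset Y$ defines an isogeny $\iota$ from $\dT$ to the maximal torus of $\dG_n$. Let $\varphi_1$ be the monodromy representation of $\Kl_{\dG}(\phi)$. By (K2) it is trivial on $\cI_0^+$, and we may assume that it maps $\cI_\infty^+$ to $\dT$.

\begin{proposition}\label{p:wild}
For $V\in\Rep(\dG_n)$ and $g\in\cI_0^+\cup\cI_\infty^+$,
\[
\Tr(g,E_V)=\Tr(\iota\varphi_1(g),V).
\]
In particular $E_V$ has rank $\dim V$, and it is tame and unipotent at $0$.
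\end{proposition}

\begin{proof}
For dominant $\lambda$, let $\pi_\lambda$ be the restriction of $\pi$ to $\Gm\times(\Gr^\circ\cap\Gr_\lambda)$, and put
\[
b_\lambda(g)=\Tr(g,\pi_{\lambda,!}f_\phi^*\AS_\psi).
\]
We compute \eqref{EV} stratum by stratum. By Lemma \ref{l:Sat}(2) and (3),
\[
\Tr(g,E_V)=\sum_{\lambda\in\Lambda_n\text{ dominant}}\dim V(\lambda)\,\Tr\bigl(g,\pi_{\lambda,!}(f_\phi^*\AS_\psi\otimes s^*\cE_\lambda)\bigr).
\]
The local system $s^*\cE_\lambda$ has order dividing $n$. So Lemma \ref{l:DI} gives
\begin{equation}\label{blambda}
\Tr(g,E_V)=\sum_{\lambda\text{ dominant}}\dim V(\lambda)\,b_\lambda(g).
\end{equation}

The numbers $b_\lambda(g)$ do not involve the cover, so we can find them by taking $n=1$. By (K1), for all $M\in\Rep(\dG)$,
\[
\Tr(\varphi_1(g),M)=\sum_{\lambda\text{ dominant}}\dim M(\lambda)\,b_\lambda(g).
\]
The matrix of weight multiplicities is unitriangular. Hence
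\[
b_\lambda(g)=\sum_{\nu\in W\lambda}\nu(\varphi_1(g)).
\]
Substituting this in \eqref{blambda} proves the formula.

Taking $g=1$ gives the rank, and taking $g\in\cI_0^+$ gives tameness. Since $E_V$ has a Weil structure, its monodromy at $0$ is quasi-unipotent. By Proposition \ref{p:zero} it is unipotent.
\end{proof}

\section{The monodromy representation}\label{s:mono}

\subsection{The commutativity constraint}
Let $\Gamma=\pi_1(\Gm\otimes\bk,1)$, and let $F(V)$ be the stalk of $E_V$ at $1$. Thus $F$ is a monoidal functor with an action of $\Gamma$. Let
\[
R_{V,U}\in\End(F(V)\otimes F(U))
\]
be the image of the commutativity constraint, followed by the exchange of the two factors. The functor $V\mapsto E_V$ is symmetric if and only if all the $R_{V,U}$ equal $1$.

The constraint is defined by fusion. Hecke operators at two moving points commute, and this gives an automorphism of $E_V\boxtimes E_U$ on $\Gm^2$ whose stalk at $(1,1)$ is $R_{V,U}$. Therefore $R_{V,U}$ commutes with $\Gamma\times\Gamma$. We use this as in Yun's treatment of rigid automorphic data \cite[Appendix A]{Yun}.

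\begin{proposition}\label{p:sym}
There is a continuous homomorphism $\varphi:\Gamma\to\dG_n(\Ql)$ such that every $\gamma\in\Gamma$ has the same characteristic polynomial on $V$ as on $F(V)$. If the centralizer of $\varphi$ is trivial, then $V\mapsto E_V$ is symmetric and $\varphi$ is its monodromy representation.
\end{proposition}

\begin{proof}
For a linear form $\xi$ on $\End F(U)$, the operators $(1\otimes\xi)R_{V,U}$ form an endomorphism of the functor $F$. Let $\mathcal R$ be the algebra generated by these endomorphisms. Let $\cC$ be the category of $\mathcal R$-modules which are subquotients of some $F(V)$.

The hexagon axiom shows that $\cC$ is stable under tensor products and duals. The inverse of $R_{V,U}$ is a partial transpose of $R_{V,U^*}$. It is also $R_{U,V}$ with the factors exchanged. So both tensor factors of $R$ lie in $\mathcal R$, and $R$ defines a symmetric braiding on $\cC$.

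Thus $F$ factors through a symmetric tensor functor $\Phi:\Rep(\dG_n)\to\cC$. Since $\Gamma$ commutes with $\mathcal R$, it acts on $\Phi$ by tensor automorphisms.

Every object of $\cC$ is killed by an exterior power, because $\Phi(V)$ is. By \cite[Th.~7.1]{D2}, $\cC$ is Tannakian. It is finitely generated, so it has a symmetric fiber functor $\omega$ over $\Ql$. The action of $\Gamma$ on $\omega\circ\Phi$ defines $\varphi$. It is continuous, since its matrix coefficients are linear functions of those of $\Gamma$ on $F(V)$.

We claim that $\dim\omega(X)$ is the dimension of the underlying vector space, for every $X\in\cC$. By Schur--Weyl duality, the length of $X^{\otimes N}$ is at least $(\dim\omega(X))^N$ divided by a polynomial in $N$. Hence $\dim\omega(X)\leq\dim X$. Equality holds for $X=\Phi(V)$ by Proposition \ref{p:wild}. By additivity it holds for all subquotients, which proves the claim. Applying it to the generalized eigenspaces of $\gamma$ on $\Phi(V)$ gives the first assertion.

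The group $\Aut^\otimes(\omega)$ embeds in $\dG_n$, because every object is a subquotient of some $\Phi(V)$. Its image centralizes $\varphi$. If this group is trivial, every object of $\cC$ is a sum of unit objects. Then $R=1$ by naturality, and $\omega\circ\Phi\cong F$.
\end{proof}

\subsection{Simple wild parameters}
We need an explicit form of the description of these parameters by Gross and Reeder \cite{GR}.

Fix an $h$-th root $t^{1/h}$. For $a\in\bk$, let $\theta_a$ be the character of $\cI_\infty^+$ defined by the Artin--Schreier sheaf of $at^{1/h}$. The map $a\mapsto\theta_a$ is an injective homomorphism. Fix a topological generator $\gamma$ of a complement to $\cI_\infty^+$ in $\cI_\infty$. Then
\[
\theta_a(\gamma g\gamma^{-1})=\theta_{\zeta a}(g)
\]
for a primitive $h$-th root of unity $\zeta\in\bk$.

Let $\dH$ be $\dG$ or $\dG_n$, with maximal torus $\dS$ and character lattice $X$. Call $c\in\Hom(X,\bk)$ \emph{admissible} if it vanishes on no root and $wc=\zeta c$ for some $w\in W$.

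\begin{lemma}\label{l:adm}
Let $c$ and $c'$ be admissible.
\begin{enumerate}
\item The element $w$ with $wc=\zeta c$ is unique, and it is a Coxeter element.
\item We have $c'\in Wzc$ for some $z\in\bk^\times$. Moreover $zc\in Wc$ if and only if $z^h=1$.
\item If the multisets $\{c(y\nu)\}_{y\in W}$ and $\{c'(y\nu)\}_{y\in W}$ agree for all $\nu\in X$, then $c'\in Wc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p\nmid\#W$, an eigenvector of an element of $W$ lifts to an eigenvector over the Witt vectors of $\bk$. A lift of $c$ lies on no root hyperplane. So the stabilizer of $c$ is trivial, and $w$ is unique.

By Springer's theory of regular elements \cite[Th.~4.2]{Sp}, the elements having a regular eigenvector for a given primitive $h$-th root of unity are the Coxeter elements, and the eigenspace is a line. This gives (1) and the first part of (2).

The $W$-invariant polynomials on $\Hom(X,\bk)$ are generated in degrees at most $h$ \cite{Dem}. Some homogeneous generator $J$ is nonzero at $c$. Since $J(\zeta c)=J(c)$, its degree is $h$. Thus $zc\in Wc$ implies $z^h=1$. The converse holds because $wc=\zeta c$.

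For (3), we may assume $c'=zc$. Consider the polynomial
\[
P(\nu)=\sum_{y\in W}c(y\nu)^h
\]
on $X\otimes\bk$. Its pairing with $J$, as a differential operator, is $\#W\cdot h!\cdot J(c)$. This is nonzero, so $P\neq0$. As $P$ has degree $h<p$, it is nonzero at some $\nu\in X$. The hypothesis gives $z^hP(\nu)=P(\nu)$, so $z^h=1$.
\end{proof}

\begin{lemma}\label{l:sw}
Let $\sigma:\cI_\infty\to\dH(\Ql)$ be continuous. Suppose that $\Ad\sigma|_{\cI_\infty^+}$ is the sum of $r$ trivial characters and of characters $\theta_a$ with $a\neq0$. Then, after conjugation, $\sigma(\cI_\infty^+)\subset\dS$, and there is an admissible $c$ with
\[
\nu\circ\sigma|_{\cI_\infty^+}=\theta_{c(\nu)}\qquad(\nu\in X).
\]
The orbit $Wc$ determines $\sigma$ up to conjugacy, and the centralizer of $\sigma$ is finite.
\end{lemma}

\begin{proof}
Since $\dH$ is adjoint, $\sigma(\cI_\infty^+)$ is an elementary abelian $p$-group. It normalizes a maximal torus \cite{BS}, and it lies in that torus because $p\nmid\#W$. We may take the torus to be $\dS$.

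By hypothesis, every root restricts to some $\theta_a$ with $a\neq0$. The roots generate $X$, so $c$ exists and vanishes on no root. The connected centralizer of $\sigma(\cI_\infty^+)$ is therefore $\dS$. Hence $\sigma(\gamma)$ normalizes $\dS$, and its image $w\in W$ satisfies $wc=\zeta c$.

By Lemma \ref{l:adm}(1), $w$ is a Coxeter element determined by $c$. So $1-w$ is an isogeny of $\dS$. It follows that all lifts of $w$ are conjugate under $\dS$, and that $\Ad\sigma$ has no invariants.
\end{proof}

We call $Wc$ the \emph{type} of $\sigma$. By Lemma \ref{l:adm}(3), it is determined by the characters of $\cI_\infty^+$ on all representations of $\dH$. Pull-back by $[a]$ multiplies the type by $a^{1/h}$. So by Lemma \ref{l:adm}(2), the group $\bk^\times$ acts simply transitively on the $W$-orbits of admissible elements.

Lemma \ref{l:sw} applies to $\varphi_1$. Indeed, by (K2) the subgroup of index $h$ in $\cI_\infty$ maps to $\dT$. Each of the $rh$ roots has break $1/h$, since the Swan conductor is $r$. So each root defines a character of that subgroup with Swan conductor $1$, whose wild part is some $\theta_a$ with $a\ne0$. We write $Wc(\phi)$ for the type of $\varphi_1$.

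\subsection{Proof of Theorems \ref{th:eigen} and \ref{th:local}}\label{ss:proof}
Let $\varphi$ be as in Proposition \ref{p:sym}. By Proposition \ref{p:wild}, $\varphi$ is tame and unipotent at $0$. Moreover, for every $V\in\Rep(\dG_n)$, the group $\cI_\infty^+$ acts on $V$ as
\begin{equation}\label{weights}
\bigoplus_{\nu\in Y_n}V(\nu)\otimes\theta_{c(\phi)(\nu)}.
\end{equation}
Since $p\nmid n$, the form $c(\phi)$ is nonzero on every root $n_\alpha\alpha^\vee$. So $c(\phi)|_{Y_n}$ is admissible for $\dG_n$, and Lemma \ref{l:sw} applies to $\varphi|_{\cI_\infty}$. By \eqref{weights} and Lemma \ref{l:adm}(3),
\begin{equation}\label{type}
\varphi|_{\cI_\infty}\text{ has type }W\cdot c(\phi)|_{Y_n}.
\end{equation}
The Lie algebra $\dg_n$ of $\dG_n$ has no $\cI_\infty$-invariants. Its $rh$ root spaces have break $1/h$, so its Swan conductor is $r$.

Let $L$ be the local system $\Ad\varphi$. It is self-dual and has no invariants, so $H^0(\Gm,L)$ and $H^2_c(\Gm,L)$ vanish. The Grothendieck--Ogg--Shafarevich formula gives $\dim H^1_c(\Gm,L)=r$. If $\overline L$ is the middle extension to $\PP^1$, there is an exact sequence
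\[
0\to\dg_n^{\cI_0}\to H^1_c(\Gm,L)\to H^1(\PP^1,\overline L)\to0.
\]
The centralizer of a unipotent element has dimension at least $r$. So $\dim\dg_n^{\cI_0}=r$, the monodromy at $0$ is regular, and $\overline L$ has no cohomology.

An element centralizing $\varphi$ has finite order by Lemma \ref{l:sw}, so it is semisimple. It commutes with a regular unipotent element, so it is central, hence trivial. By Proposition \ref{p:sym}, the functor $V\mapsto E_V$ is symmetric, with monodromy representation $\varphi$. The Weil structures of Lemma \ref{l:Sat}(4) are compatible with tensor products, so they give a Weil structure on this $\dG_n$-local system. Both theorems follow.\qed

\section{The Shimura correspondence}\label{s:shimura}

\begin{proof}[Proof of Theorem \ref{th:Shimura}]
We first choose $\phi'$ so that the two local systems have the same type at $\infty$.

Suppose that $n$ is prime to $m$. Under the identification $Y\cong Y_n$, the type \eqref{type} is $W\cdot nc(\phi)$. By \eqref{scale}, this is also the type of $\Kl_{\dG}(n\phi)$. So we take $\phi'=n\phi$.

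In general, choose any generic form $\phi''$ for $G_n$ over $k$. There is a unique $a\in\bk^\times$ for which $[a]^*\Kl_{\dG_n}(\phi'')$ has type \eqref{type}. Both $\Kl_{\dG_n}(\phi'')$ and $\Kl^\eps_G(\phi)$ have Weil structures over $k$. By uniqueness $a$ is fixed by Frobenius, so $a\in k^\times$. Let $\phi'$ be obtained from $\phi''$ by multiplying its affine component by $a$. By (K1), $\Kl_{\dG_n}(\phi')$ has the required type.

By Lemma \ref{l:sw}, the local systems $\Kl^\eps_G(\phi)$ and $\Kl_{\dG_n}(\phi')$ have conjugate restrictions to $\cI_\infty$. At $0$ both are tame and regular unipotent, by Theorem \ref{th:local} and (K2). So they are geometrically isomorphic by (K3).

Two Weil structures on a $\dG_n$-local system differ by a geometric automorphism. We saw in \S\ref{ss:proof} that $\Kl_G^\eps(\phi)$ has no such automorphism other than the identity. The isomorphism is therefore defined over $k$.
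\end{proof}

The corollary in the introduction follows by applying the trace formula to \eqref{EV} and to the formula in (K1).

\end{document}
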